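\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bV}{\bm{V}}
\newcommand{\NS}{\mathrm{\scriptscriptstyle NS}}
\allowdisplaybreaks

\title{A Short Proof of the Capacity Theorem for the Multiple Access Channel with Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

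\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Yao and Jafar that determines the capacity region of the $K$-sender discrete memoryless multiple access channel (MAC) when all parties share non-signaling (NS) correlations. The coding scheme is an affine combination of three elementary classical schemes, so it satisfies every NS condition automatically. Only its non-negativity needs proof, and this is one application of Markov's inequality. The resulting error bound holds for every blocklength and every joint input distribution. The converse is one application of the data-processing inequality. Both original forms of the region are recovered, and neither the convex hull nor the time-sharing variable is needed.
\end{abstract}

\section{Introduction}
Non-signaling (NS) correlations are the most general resource that the nodes of a network can share in advance without thereby being able to communicate. They include everything obtainable from quantum entanglement, yet they are described by linear constraints. An NS-assisted capacity region is therefore a limit on what entanglement can offer, and one that we can hope to compute.

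Several such regions are now known. For a point-to-point channel, Matthews \cite{Matthews} shows that NS assistance leaves the capacity unchanged. Channels whose state is known to the transmitter are treated by Yao and Jafar in \cite{YJ_virtual,YJ_causal}, and the same authors identify the NS-assisted capacity region of the broadcast channel with Sato's region in \cite{YJ_BC}.

With several senders, capacity gains from non-local correlations are exhibited by Quek and Shor \cite{QuekShor} and by Leditzky et al.\ \cite{Leditzky}. Fawzi and Ferm\'e \cite{FF} consider the two-sender multiple access channel (MAC) with NS assistance to all three parties. They show that the classical rate region, evaluated over dependent inputs, is an outer bound, and they ask whether it is tight. Yao and Jafar \cite[Theorem 1]{YJ_MAC} prove that it is, for any number $K$ of senders. The difficult direction is achievability, because the NS conditions are exact equalities. In \cite{YJ_MAC} they are met by specifying an unnormalized distribution case by case, computing its marginals, correcting it, and showing by typicality estimates that the result is a valid scheme at large blocklengths.

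This paper gives a simpler proof of that theorem (Theorem \ref{thm:main} in Section \ref{sec:region}). We start from a very poor classical scheme, in which the parties use shared randomness to \emph{guess} the messages. If there are $M$ message tuples, the guess is right with probability $1/M$. We then give this scheme a weight close to $M$ in an affine combination with two other classical schemes. The NS conditions are linear, so the combination inherits them, and its probability of success is close to $1$. The rate constraints of the theorem are what keeps its entries non-negative.

\section{Preliminaries}
\subsection{Sets}
We write $[n]=\{1,\ldots,n\}$ and use $\mathbb{I}(\cdot)$ for an indicator. Bold letters are tuples indexed by the senders, as in $\bx=(x_1,\ldots,x_K)$. For $\cS\subseteq[K]$, put $\cS^c=[K]\setminus\cS$ and $x_{\cS}=(x_k)_{k\in\cS}$. Time indices appear in parentheses, as in $y^n=(y(1),\ldots,y(n))$. An empty product equals $1$.

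\subsection{Probability and information measures}
All alphabets are finite and all logarithms are to base $2$. The $n$-fold product of a probability mass function (pmf) or of a channel is marked by the superscript $\otimes n$. A conditional pmf given an event of probability zero is fixed arbitrarily. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D$. Besides their basic properties, we use only Markov's inequality and the weak law of large numbers.

\section{Problem formulation}
\subsection{NS-assisted coding over a $K$-sender MAC}
The model is that of \cite{YJ_MAC}. A MAC is a conditional pmf $\mN(y\mid\bx)$, with $y\in\cY$ and $\bx\in\cX\triangleq\cX_1\times\cdots\times\cX_K$. The message tuple $\bW$ is uniform on $\cW\triangleq[M_1]\times\cdots\times[M_K]$, a set of size $M\triangleq M_1\cdots M_K$.

The parties share a box. Transmitter $k$ enters $w_k$ and obtains its codeword $x_k^n$, while the receiver enters $y^n$ and obtains an estimate $\widehat{\bw}\in\cW$. The conditional pmf $\mZ(\bx^n,\widehat{\bw}\mid\bw,y^n)$ of the box is called an $(M_1,\ldots,M_K,n)$ \emph{NS-assisted coding scheme} if it meets the following conditions.
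\begin{itemize}
\item[\textit{C0}:] $\sum_{\widehat{\bw}}\mZ(\bx^n,\widehat{\bw}\mid\bw,y^n)$ does not depend on $y^n$.
\item[\textit{Ck}:] $\sum_{x_k^n}\mZ(\bx^n,\widehat{\bw}\mid\bw,y^n)$ does not depend on $w_k$, for each $k\in[K]$.
\end{itemize}
In words, no party's input affects the joint law of the other parties' outputs. When the box is connected to $n$ uses of the channel, $(\bW,\bX^n,Y^n,\widehat{\bW})$ has the pmf
\begin{align}\label{eq:joint}
\mu(\bw,\bx^n,y^n,\widehat{\bw})=\frac1M\,\mZ(\bx^n,\widehat{\bw}\mid\bw,y^n)\,\mN^{\otimes n}(y^n\mid\bx^n).
\end{align}

\subsection{Achievable rates and capacity region}
A tuple $\bm{R}\in\mathbb{R}_{\geq0}^K$ is \emph{achievable} if some sequence of $(M_1^{(n)},\ldots,M_K^{(n)},n)$ NS-assisted coding schemes has $\liminf_n\frac1n\log M_k^{(n)}\geq R_k$ and $\Pr(\widehat W_k\neq W_k)\to0$ for every $k$. By the union bound, the error requirement is equivalent to $\Pr(\widehat{\bW}\neq\bW)\to0$. The closure of the set of achievable tuples is the capacity region $\mathcal{C}^{\NS}(\mN)$.

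\section{Results}
\subsection{The NS-assisted capacity region}\label{sec:region}
Let $\mP$ be any pmf on $\cX$, not necessarily a product, and let $(\bX,Y)\sim\mP\mN$. For non-empty $\cS\subseteq[K]$, define
\begin{align}\label{eq:density}
\imath_{\cS}(\bx,y)\triangleq\log\frac{\mN(y\mid\bx)}{\mP_{Y\mid X_{\cS^c}}(y\mid x_{\cS^c})},\qquad
I_{\cS}(\mP)\triangleq\mathbb{E}[\imath_{\cS}(\bX,Y)]=I(X_{\cS};Y\mid X_{\cS^c}).
\end{align}
For $\cS=[K]$ the denominator is $\mP_Y(y)$. The density $\imath_{\cS}$ is evaluated only on the support of $\mP\mN$, where it is finite. Let
\begin{align}
\cR(\mP)\triangleq\Big\{\bm R\in\mathbb{R}_{\geq0}^K\colon\sum_{k\in\cS}R_k\leq I_{\cS}(\mP),\ \ \forall\,\emptyset\neq\cS\subseteq[K]\Big\},\qquad
\cR\triangleq\bigcup_{\mP}\cR(\mP).
\end{align}

\begin{theorem}[Capacity region, after Yao and Jafar \cite{YJ_MAC}]\label{thm:main}
Every $K$-sender discrete memoryless MAC $\mN$ has $\mathcal{C}^{\NS}(\mN)=\cR$. The set $\cR$ equals the closure of its convex hull. Moreover, for every non-empty finite alphabet $\mathcal{Q}$,
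\begin{align}\label{eq:Qform}
\cR=\bigcup_{\mP_{Q\bX}}\Big\{\bm R\in\mathbb{R}_{\geq0}^K\colon\sum_{k\in\cS}R_k\leq I(X_{\cS};Y\mid X_{\cS^c},Q),\ \ \forall\,\emptyset\neq\cS\subseteq[K]\Big\},
\end{align}
where $\mP_{Q\bX}$ ranges over the pmfs on $\mathcal{Q}\times\cX$ and $(Q,\bX,Y)\sim\mP_{Q\bX}\mN$.
\end{theorem}

\noindent Reference \cite{YJ_MAC} states the region as the closed convex hull of $\cR$, and as \eqref{eq:Qform} with $|\mathcal{Q}|\leq K$. Theorem \ref{thm:main} contains both statements. Achievability is proved in Section \ref{sec:ach}, for all $K$ at once. Appendix \ref{app:converse} proves the converse, and Appendix \ref{app:forms} proves that the forms of the region agree.

\subsection{A one-shot bound}
Achievability rests on the following bound for a single use of an arbitrary MAC. For $\cS\subseteq[K]$, let
\begin{align}
m_{\cS}\triangleq\prod_{k\in\cS}(M_k-1).
\end{align}
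This counts the message tuples that differ from a given one in exactly the coordinates $\cS$.

\begin{lemma}[One-shot achievability]\label{lem:oneshot}
For every MAC $\mN$, every pmf $\mP$ on $\cX$, all positive integers $M_1,\ldots,M_K$ and every $\delta>0$, there is an $(M_1,\ldots,M_K,1)$ NS-assisted coding scheme with
\begin{align}\label{eq:oneshot}
\Pr(\widehat{\bW}\neq\bW)\leq\sum_{\emptyset\neq\cS\subseteq[K]}\Big[\delta+\Pr\big(\delta\,2^{\imath_{\cS}(\bX,Y)}\leq m_{\cS}\big)\Big],
\end{align}
where $(\bX,Y)\sim\mP\mN$ on the right-hand side.
\end{lemma}

\noindent This has the form of the classical threshold-decoding bound of Feinstein \cite{Feinstein}, as extended to the MAC by Han \cite{Han}. Classically, that bound requires independent inputs.

\subsection{Relation to the proof in \cite{YJ_MAC} and to other work}
Two ideas are retained from \cite{YJ_MAC}. The first is that the codewords serve as a random key against which the channel output is tested, with wrong estimates weighted by marginals of the accepted part of the key distribution. The second is that a vanishing probability is set aside for other codewords, to make room for those wrong estimates. Accordingly, the unerased part of $\lambda\mA$ below is the counterpart of the sub-distribution of \cite{YJ_MAC}, and $\mC$ is the counterpart of its mixture of input distributions.

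The simplification comes from three changes.
\begin{enumerate}
\item The scheme is built from classical schemes. This removes the case-by-case definition, the verification of \textit{C0}--\textit{CK}, and the normalization step.
\item A transmitter whose message is guessed wrongly outputs a flag, where \cite{YJ_MAC} draws a fresh codeword. Each entry of the scheme then involves a single subset $\cS$, so there is no sum of $2^K$ overlapping terms to dominate.
\item The test is a likelihood-ratio threshold. Markov's inequality then replaces the joint typicality lemma, and the scheme is valid for all message sizes and blocklengths. No time-sharing is used, and vanishing mutual informations are not a special case.
\end{enumerate}

The general tools are not ours. That NS boxes are exactly the non-negative affine combinations of classical boxes is shown in \cite{DKLR,AB,AlSafiShort}. We use only the easy direction, and prove it where it is needed. Guessing with shared randomness and aborting on a mismatch is a standard device in work on the detection loophole and on communication complexity \cite{Massar,LLR}. The converse, whose two-sender case is due to Fawzi and Ferm\'e \cite{FF}, is proved here by the auxiliary-channel method of \cite{PPV}, which Matthews \cite{Matthews} applied to NS codes. The variable $Q$ is removed as in the usual proof of the cutset bound \cite[Ch.~18]{NIT}.

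\section{Achievability of Theorem \ref{thm:main}}\label{sec:ach}
Sections \ref{sec:three}--\ref{sec:reliability} prove Lemma \ref{lem:oneshot}, and Section \ref{sec:blocks} applies it to $\mN^{\otimes n}$. We may assume $(2^K-1)\delta<1$, since otherwise any scheme satisfies \eqref{eq:oneshot}. Define a pmf on the subsets of $[K]$ by
\begin{align}
p_{\emptyset}\triangleq1-(2^K-1)\delta,\qquad p_{\cS}\triangleq\delta\quad\text{for }\cS\neq\emptyset,
\end{align}
and define the acceptance set
\begin{align}\label{eq:test}
\cT\triangleq\big\{(\bx,y)\colon\ \delta\,\mN(y\mid\bx)>m_{\cS}\,\mP_{Y\mid X_{\cS^c}}(y\mid x_{\cS^c}),\ \ \forall\,\emptyset\neq\cS\subseteq[K]\big\}.
\end{align}

\subsection{Three classical schemes}\label{sec:three}
For now, allow each transmitter an extra output $*$ (a flag), and allow the receiver an extra output $\perp$ (an erasure). Let all parties share three independent random variables: a key $\bX\sim\mP$, a guess $\bV$ uniform on $\cW$, and a set $\mathcal{F}\subseteq[K]$ with $\Pr(\mathcal{F}=\cS)=p_{\cS}$. On inputs $(\bw,y)$, the boxes $\mA$, $\mB$, $\mC$ act as follows.
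\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
Box & Output of Transmitter $k$ & Output of the receiver\\ \hline
$\mA$ & $X_k$ if $V_k=w_k$, and $*$ otherwise & $\bV$ if $(\bX,y)\in\cT$, and $\perp$ otherwise\\
$\mB$ & $X_k$ if $V_k=w_k$, and $*$ otherwise & $\perp$\\
$\mC$ & $X_k$ if $k\notin\mathcal{F}$, and $*$ otherwise & $\perp$
\end{tabular}
\end{center}
In each box, a party's input is used only to compute its own output. Hence all three satisfy \textit{C0}--\textit{CK}. Regard them as conditional pmfs and set
\begin{align}\label{eq:Z}
\boxed{\ \mZ\triangleq\mC+\lambda(\mA-\mB),\qquad\lambda\triangleq p_{\emptyset}M.\ }
\end{align}
The NS conditions are linear, so $\mZ$ satisfies them. The coefficients in \eqref{eq:Z} add up to $1$, so the entries of $\mZ$ add up to $1$ for each $(\bw,y)$.

\subsection{Validity of the scheme}
It remains to show that $\mZ\geq0$. The only box with a negative coefficient is $\mB$, which always erases. So we need only check the entries with receiver output $\perp$.

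Fix $(\bw,y)$ and a tuple $\bu$ of transmitter outputs. Let $\cS=\{k\colon u_k=*\}$, and let $E$ be the event $\{X_{\cS^c}=u_{\cS^c}\}$, which is the sure event if $\cS=[K]$. If $\Pr(E)=0$, none of the boxes produces $\bu$, so assume $\Pr(E)>0$. The guess differs from $\bw$ in exactly the coordinates $\cS$ with probability $m_{\cS}/M$. Therefore
\begin{align*}
\mA(\bu,\perp\mid\bw,y)&=\tfrac{m_{\cS}}{M}\Pr\big(E,\ (\bX,y)\notin\cT\big),\\
\mB(\bu,\perp\mid\bw,y)&=\tfrac{m_{\cS}}{M}\Pr(E),\\
\mC(\bu,\perp\mid\bw,y)&=p_{\cS}\Pr(E),
\end{align*}
which gives
\begin{align}\label{eq:erase}
\mZ(\bu,\perp\mid\bw,y)=\Pr(E)\,\Big[p_{\cS}-p_{\emptyset}\,m_{\cS}\Pr\big((\bX,y)\in\cT\mid E\big)\Big].
\end{align}
For $\cS=\emptyset$ this is non-negative because $m_{\emptyset}=1$. For $\cS\neq\emptyset$, observe that
\begin{align*}
\mathbb{E}\big[\mN(y\mid\bX)\mid E\big]=\mP_{Y\mid X_{\cS^c}}(y\mid u_{\cS^c}).
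\end{align*}
Given $E$, acceptance in \eqref{eq:test} thus requires the non-negative variable $\mN(y\mid\bX)$ to strictly exceed $m_{\cS}/\delta$ times its mean. By Markov's inequality,
\begin{align}\label{eq:markov}
m_{\cS}\Pr\big((\bX,y)\in\cT\mid E\big)\leq\delta=p_{\cS}.
\end{align}
(If $m_{\cS}$ or the mean is zero, so is the left-hand side.) Since $p_{\emptyset}\leq1$, the entry \eqref{eq:erase} is non-negative. Thus $\mZ$ is an NS box.

Finally, let each transmitter replace $*$ by a fixed input letter, and let the receiver replace $\perp$ by a fixed message tuple. Each party only relabels its own output, so the NS conditions persist. We obtain an $(M_1,\ldots,M_K,1)$ NS-assisted coding scheme $\mZ'$.

\subsection{Reliability analysis}\label{sec:reliability}
Relabeling can only add probability to outcomes that contain neither $*$ nor $\perp$. Hence, for $\bx\in\cX$,
\begin{align}
\mZ'(\bx,\bw\mid\bw,y)\geq\mZ(\bx,\bw\mid\bw,y)=\lambda\,\mA(\bx,\bw\mid\bw,y)=p_{\emptyset}\,\mP(\bx)\,\mathbb{I}\big((\bx,y)\in\cT\big).
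\end{align}
By \eqref{eq:joint}, the scheme $\mZ'$ succeeds with probability at least $p_{\emptyset}\Pr((\bX,Y)\in\cT)$, where $(\bX,Y)\sim\mP\mN$. Its error probability is therefore at most
\begin{align*}
(2^K-1)\delta+\Pr\big((\bX,Y)\notin\cT\big).
\end{align*}
A union bound over the conditions in \eqref{eq:test} gives \eqref{eq:oneshot} and proves Lemma \ref{lem:oneshot}. \hfill$\square$

\subsection{Achieving the region}\label{sec:blocks}
Fix $\mP$, a tuple $\bm R\in\cR(\mP)$ and $\epsilon>0$. Apply Lemma \ref{lem:oneshot} to $\mN^{\otimes n}$ and $\mP^{\otimes n}$, with
\begin{align}
M_k=\big\lceil2^{n(R_k-2\epsilon)}\big\rceil,\qquad\delta=2^{-n\epsilon}.
\end{align}
Since $0\leq M_k-1\leq2^{n(R_k-2\epsilon)}$, every non-empty $\cS$ has $m_{\cS}\leq2^{n(I_{\cS}(\mP)-2\epsilon)}$. The densities \eqref{eq:density} add over independent channel uses, so
\begin{align}
\Pr(\widehat{\bW}\neq\bW)\leq\sum_{\emptyset\neq\cS\subseteq[K]}\bigg[2^{-n\epsilon}+\Pr\Big(\frac1n\sum_{i=1}^n\imath_{\cS}(\bX(i),Y(i))\leq I_{\cS}(\mP)-\epsilon\Big)\bigg],
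\end{align}
where the pairs $(\bX(i),Y(i))$ are i.i.d.\ with pmf $\mP\mN$. The bound tends to $0$ by the weak law of large numbers. Hence the tuple with coordinates $\max\{R_k-2\epsilon,0\}$ is achievable. Letting $\epsilon\to0$ shows that $\cR\subseteq\mathcal{C}^{\NS}(\mN)$. \hfill$\square$

\section{Conclusion}
The NS-assisted capacity region of the MAC is attained by extrapolating a classical guessing scheme as in \eqref{eq:Z}. Working with affine combinations of classical schemes disposes of the NS equalities and leaves only the inequalities \eqref{eq:markov}, one family for each rate constraint. It would be of interest to know whether the same viewpoint helps for the MAC with state, whose NS-assisted capacity region is posed as an open problem in \cite{YJ_MAC}.

\appendix
\section{Proof of Theorem \ref{thm:main}: Converse}\label{app:converse}
Take any $(M_1,\ldots,M_K,n)$ NS-assisted coding scheme $\mZ$. Let $\mu$ be the pmf \eqref{eq:joint}, let $s\triangleq\mu(\widehat{\bW}=\bW)$, and let
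\begin{align}
\mP(\bx)\triangleq\frac1n\sum_{i=1}^n\mu\big(\bX(i)=\bx\big)
\end{align}
be the average input pmf. Summing \eqref{eq:joint} over $\widehat{\bw}$ and using \textit{C0} shows that $Y^n$ given $\bX^n$ has the law $\mN^{\otimes n}$. The laws of the $n$ pairs $(\bX(i),Y(i))$ therefore average to $\mP\mN$.

Fix a non-empty $\cS\subseteq[K]$, and compute $\mP_{Y\mid X_{\cS^c}}$ and $\imath_{\cS}$ from $\mP\mN$. Connect the same box to a channel that ignores the transmitters in $\cS$:
\begin{align}\label{eq:nu}
\nu(\bw,\bx^n,y^n,\widehat{\bw})\triangleq\frac1M\,\mZ(\bx^n,\widehat{\bw}\mid\bw,y^n)\,\mP_{Y\mid X_{\cS^c}}^{\otimes n}(y^n\mid x_{\cS^c}^n).
\end{align}
By \textit{C0}, this is a pmf under which $\bW$ is uniform. By the conditions \textit{Ck} for $k\in\cS$, the sum of \eqref{eq:nu} over $x_{\cS}^n$ does not depend on $w_{\cS}$. So $W_{\cS}$ is independent of $\widehat{\bW}$ under $\nu$, and
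\begin{align}\label{eq:t}
t\triangleq\nu(\widehat{\bW}=\bW)\leq\nu(\widehat W_{\cS}=W_{\cS})=\prod_{k\in\cS}M_k^{-1}.
\end{align}
Wherever $\mu>0$, each pair $(\bx(i),y(i))$ lies in the support of $\mP\mN$. There $\nu>0$, and the box cancels from the ratio $\mu/\nu$. Consequently
\begin{align}\label{eq:D}
D(\mu\Vert\nu)=\sum_{i=1}^n\mathbb{E}_{\mu}\big[\imath_{\cS}(\bX(i),Y(i))\big]=nI_{\cS}(\mP).
\end{align}
The data-processing inequality, applied to the indicator of $\{\widehat{\bW}=\bW\}$, gives
\begin{align*}
D(\mu\Vert\nu)\geq s\log\frac st+(1-s)\log\frac{1-s}{1-t}\geq s\log\frac1t-1 .
\end{align*}
Together with \eqref{eq:t} and \eqref{eq:D}, this yields
\begin{align}\label{eq:conv}
s\sum_{k\in\cS}\frac{\log M_k}{n}\leq I_{\cS}(\mP)+\frac1n,\qquad\forall\,\emptyset\neq\cS\subseteq[K],
\end{align}
with the same $\mP$ for every $\cS$.

Now let $\bm R$ be achieved by a sequence of schemes, so that $s\to1$. Along a subsequence, the average input pmfs converge to some pmf $\mP^*$ on $\cX$. Each $I_{\cS}$ is continuous, so \eqref{eq:conv} gives $\bm R\in\cR(\mP^*)$. As $\cR$ is closed (Appendix \ref{app:forms}), we conclude that $\mathcal{C}^{\NS}(\mN)\subseteq\cR$. \hfill$\square$

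\section{Proof of Theorem \ref{thm:main}: Equivalent forms}\label{app:forms}
Each $I_{\cS}$ is continuous and at most $\log|\cY|$. The set of pairs $(\mP,\bm R)$ with $\bm R\in\cR(\mP)$ is therefore compact, and so is its projection $\cR$.

If $(Q,\bX,Y)\sim\mP_{Q\bX}\mN$, then $H(Y\mid\bX,Q)=H(Y\mid\bX)$. Since conditioning cannot increase entropy,
\begin{align}\label{eq:dropQ}
I(X_{\cS};Y\mid X_{\cS^c},Q)=H(Y\mid X_{\cS^c},Q)-H(Y\mid\bX)\leq I(X_{\cS};Y\mid X_{\cS^c}).
\end{align}
Thus the right-hand side of \eqref{eq:Qform} is contained in $\cR$. A constant $Q$ gives the opposite inclusion.

Finally, let $\bm R^{(j)}\in\cR(\mP_j)$ for $j=1,2$, and let $\theta_1,\theta_2\geq0$ add up to $1$. The tuple $\theta_1\bm R^{(1)}+\theta_2\bm R^{(2)}$ meets the constraints in \eqref{eq:Qform} for $\mP_{Q\bX}(j,\bx)=\theta_j\mP_j(\bx)$, so it lies in $\cR$ by \eqref{eq:dropQ}. Hence $\cR$ is convex as well as closed. \hfill$\square$

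\end{document}
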